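# Sharp higher-order Sobolev trace inequalities on every compact manifold with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Yang proved sharp Sobolev trace inequalities of all orders on the unit ball. We prove them on every compact Riemannian manifold with boundary, with the same constant and in the same range of dimensions. Yang's boundary term is multiplied by the mean curvature, and a remainder of lower order is added. The constant, the curvature term and the order of the remainder are optimal. We also give a criterion for the existence of extremals and remove the boundary conditions. The main tool is a sharp Sobolev inequality for pseudodifferential operators on closed manifolds.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n+1$ with nonempty boundary $\Sigma$. Let $\nu$ be the outer normal, $II$ the second fundamental form, and $H=\frac1n\operatorname{tr}II$, so that $H=1$ on the unit ball. All functions are real. We write $\|f\|_s=\|(1-\Delta_\Sigma)^{s/2}f\|_{L^2}$, and use the same notation on $\mathbb R^n$. We put $\nabla^k=\Delta^{k/2}$ for even $k$ and $\nabla^k=\nabla\Delta^{(k-1)/2}$ for odd $k$.

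For $0<\gamma<n/2$, the critical exponent and the sharp Euclidean Sobolev constant [L] are
$$q=\frac{2n}{n-2\gamma},\qquad S_\gamma=\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}\,|\mathbb S^n|^{2\gamma/n}.$$

### 1.1 Yang's inequality

Fix an integer $m\ge0$ with $n>2m+1$. Except in Theorem 3 and Section 2, $\gamma=m+\frac12$. Fix also a real constant $\kappa$. It equals $1$ on the unit ball and $0$ on the half-space, and it is arbitrary on $M$. For $0\le j\le m$ put
$$c_j=\prod_{s=m-j+1}^m\frac{2s}{2s-1},\qquad L_j=c_j\prod_{s=m-j+1}^m\Big(-\Delta_\Sigma+\kappa\big(\tfrac{(n-1)^2}4-s^2\big)\Big),\qquad \alpha_j=\tfrac{n-1}2-m+j .$$
For $v\in H^{m+1}(M)$ let $f=R_0v=v|_\Sigma$, and define on $\Sigma$
$$R_{2j}v=(-\Delta)^jv-L_jf\quad(j\ge1),\qquad R_{2j+1}v=\partial_\nu(-\Delta)^jv+\alpha_jH\,L_jf\quad(j\ge0).$$
We call $v$ *admissible* if $R_1v=\dots=R_mv=0$. On the ball these are Yang's boundary conditions. Finally let $K=c_mS_\gamma$ and
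$$T=\sum_{0\le 2j<m}(m-2j)L_jL_{m-j}+\alpha_{m/2}L_{m/2}^2,$$
where the last term is present only for even $m$.

The main theorem of [Y] (Theorem 1.6) says that admissible functions on the unit ball satisfy
$$K\|f\|_{L^q}^2\le\int_{\mathbb B^{n+1}}|\nabla^{m+1}v|^2+\int_{\mathbb S^n}fTf. \tag{1.1}$$
In [Y] the term $L_0L_m$ is printed with the larger coefficient $\frac{n-1}2$ in place of $m$. The value $m$ is the one that gives equality, as we verify in Section 3.

The principal symbol of $T$ is $\tau|\xi|^{2m}$, where
$$\tau=\tfrac12m^2c_{(m+1)/2}^2\quad(m\text{ odd}),\qquad \tau=\tfrac12(m^2+n-1)\,c_{m/2}^2\quad(m\text{ even}).$$
Indeed, $(m-2j)c_jc_{m-j}=t_{j+1}-t_j$ with $t_j=j(2m-2j+1)c_jc_{m-j}$, so the sum telescopes.

### 1.2 Previously known results

**The ball and the half-space.** The low orders of (1.1) are due to Escobar [E], Beckner [B], Ache–Chang [AC], Ngô–Nguyen–Phan [NNP] and Case–Luo [CL]. Case [C2] removed the boundary conditions on the half-space for all orders. Flynn–Lu–Yang [FLY] did so on the ball, and Gong–Yang–Zhang [GYZ] treated the range $\gamma\ge n/2$.

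**Curved manifolds, $m\ge1$.** Case [C1] (order four), Case–Luo [CL] (order six) and Flynn–Lu–Yang [FLY] (Poincaré–Einstein manifolds) bound the energy below by nonlocal boundary energies. They obtain sharp $L^q$ inequalities with explicit constants on the ball and its conformal images.

**Curved manifolds, $m=0$.** Li–Zhu [LZ] proved the inequality with constant $K$ and remainder $C\|f\|_{L^2}^2$ on every $M$. Jin–Xiong [JX] found the optimal mean curvature term when $\dim M\ge5$, with remainder $C\|f\|^2_{L^{2n/(n+1)}}$.

**Closed manifolds.** The Sobolev inequality with the exact constant $S_\gamma$ is due to Hebey–Vaugon [HV] for $\gamma=1$, Hebey [H] for $\gamma=2$, and Carletti [Ca] and Zeitler [Z] for all integers $\gamma$. For $0<\gamma<1$, Tan–Yan–Yang [TYY] obtain the constant up to an arbitrarily small loss.

To my knowledge, the trace inequality with the exact constant $K$ was not known on general manifolds, or on general Euclidean domains, for any $m\ge1$.

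### 1.3 New results

**Theorem 1.** Let $M$ be as above, $m\ge0$ and $n>2m+1$.

**(a)** There is a constant $C$ such that every admissible $v$ satisfies
$$K\|f\|_{L^q(\Sigma)}^2\le\int_M|\nabla^{m+1}v|^2+\int_\Sigma H\,fTf+C\|f\|_{m-1/2}^2. \tag{1.2}$$
On the unit ball one may take $C=0$, which is (1.1).

**(b)** Let $Q$ be a differential operator of order at most $2m$ on $\Sigma$, with smooth real coefficients. Then (1.2) holds for some $C$ with $\int fQf$ in place of $\int HfTf$ if and only if, at every $p\in\Sigma$, the mean over $|\xi|=1$ of the order-$2m$ symbol of $Q$ is at least $\tau H(p)$. No choice of $Q$ and $C$ permits a constant larger than $K$.

**(c)** If $n\ge2m+3$, the norm $\|f\|_{m-1/2}$ in (1.2) cannot in general be replaced by $\|f\|_s$ with $s<m-\frac12$.

**(d)** Let $\beta_*$ be the least constant such that
$$K\|f\|_{L^q}^2\le\int_M|\nabla^{m+1}v|^2+\beta_*\|f\|_m^2$$
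for all admissible $v$. Then $\tau\max H\le\beta_*<\infty$. If $\beta_*>\tau\max H$, equality is attained by some $v$ with $f\ne0$.

By (b), the boundary term in (1.2) may be replaced by $\tau\int_\Sigma H|\nabla_\Sigma^mf|^2$. For example, when $m=1$ and $\partial_\nu v=-\frac{n-3}2Hf$, the Ache–Chang inequality extends to every $M$ as
$$2S_{3/2}\|f\|^2_{L^{2n/(n-3)}}\le\int_M(\Delta v)^2+2\int_\Sigma H|\nabla_\Sigma f|^2+C\|f\|_{1/2}^2 .$$
For $m=0$, part (a) improves [JX]: it includes $\dim M=3,4$, and $\|f\|_{-1/2}\le C\|f\|_{L^{2n/(n+1)}}$. The hypothesis in (d) holds, for instance, when $H\equiv0$ and $\kappa=0$, because constants are then admissible.

To remove the boundary conditions we use the following result of Case [C2, Introduction]. Put $\gamma_j=m+\frac12-j$ and $q_j=2n/(n-2\gamma_j)$. On the half-space there are explicit constants $b_{ji}$, $e_{ij}$ and $d_j>0$, with $d_0=c_m$, having the following property. Define
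$$B_0=R_0,\qquad B_j=R_j+\sum_{0<2i<j}b_{ji}\,\Delta_\Sigma^iR_{j-2i}\quad(1\le j\le m),$$
$$\mathcal E(v)=\int_M|\nabla^{m+1}v|^2+\int_\Sigma HfTf+\sum_{\substack{0\le i,j\le m\\ i+j\text{ odd}}}e_{ij}\int_\Sigma B_iv\;\Delta_\Sigma^{(2m+1-i-j)/2}B_jv .$$
Then decaying solutions of $\Delta^{m+1}v=0$ on the half-space (where $H=\kappa=0$) satisfy
$$\mathcal E(v)=\sum_{j=0}^md_j\|B_jv\|^2_{\dot H^{\gamma_j}(\mathbb R^n)}. \tag{1.3}$$
We define $B_j$ and $\mathcal E$ on $M$ by the same formulas. The last sum in $\mathcal E$ vanishes for admissible $v$.

**Theorem 2.** There is a constant $C$ such that every $v\in H^{m+1}(M)$ satisfies
$$K\|f\|^2_{L^q}\le\mathcal E(v)+C\sum_{j=0}^m\|B_jv\|^2_{\gamma_j-1}, \tag{1.4}$$
$$\sum_{j=0}^md_jS_{\gamma_j}\|B_jv\|^2_{L^{q_j}}\le\mathcal E(v)+C\sum_{j=0}^m\|B_jv\|^2_{\gamma_j-1/2}. \tag{1.5}$$
None of the constants on the left can be increased.

Both theorems rest on a result for an arbitrary closed Riemannian manifold $(\Sigma,h)$ of dimension $n\ge2$ and any real $\gamma\in(0,n/2)$. Let $A$ be a real symmetric classical pseudodifferential operator of order $2\gamma$ with principal symbol $|\xi|_h^{2\gamma}$. In normal coordinates centred at $p$, let $b_p(\xi)$ be the term of degree $2\gamma-1$ in the symbol of $A$ at $x=0$. This is the subprincipal symbol of $A$ at $p$. Let $\sigma_A(p)$ be its mean over $|\xi|=1$, and put
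$$\Phi(f)=\langle Af,f\rangle-S_\gamma\|f\|_{L^q}^2 .$$

**Theorem 3.**

**(a)** If $\sigma_A\ge0$ on $\Sigma$, there is $C$ such that
$$S_\gamma\|f\|_{L^q}^2\le\langle Af,f\rangle+C\|f\|_{\gamma-1}^2\qquad\text{for all }f\in H^\gamma(\Sigma). \tag{1.6}$$

**(b)** Whatever $\sigma_A$ is, (1.6) fails for every constant larger than $S_\gamma$, even with the remainder $C\|f\|^2_{\gamma-1/2}$. If $n\ge2\gamma+1$, the condition $\sigma_A\ge0$ is necessary for (1.6).

**(c)** If $n\ge2\gamma+1$, $\sigma_A>0$ on $\Sigma$, and $\inf\{\Phi(f):\|f\|_{\gamma-1/2}=1\}=0$, then the infimum is attained.

Real powers of $c-\Delta_\Sigma$, $c>0$, have zero subprincipal symbol [DG, §1]. So (a) applies to $(1-\Delta_\Sigma)^\gamma$, and it extends [HV, H, Ca, Z] to all real orders.

The constants $C$ above are not explicit, and we do not treat the limiting case $n=2m+1$.

**Sources of ideas.** We use the standard IMS localization formula. Testing a sharp inequality with coordinate multiples of a function, as in Lemma 2, is in the spirit of Frank–Lieb [FL]. Quantitative stability is used to reach an exact constant in a different problem in [FJWX]. The criterion in Theorem 1(d) is modelled on Djadli–Druet [DD].

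## 2. Proof of Theorem 3

Write $S=S_\gamma$. On $\mathbb R^n$, with the unitary Fourier transform, put
$$[F]^2=\int|\xi|^{2\gamma}|\hat F|^2,\qquad \delta(F)=[F]^2-S\|F\|_{L^q}^2\ge0,\qquad X(F)=\sum_{i=1}^n[x_iF]^2 .$$
Let $U_\lambda=(\lambda^2+|x|^2)^{-(n-2\gamma)/2}$, and let $\mathcal M$ be the set of multiples of translates of the $U_\lambda$. Chen, Frank and Weth [CFW] proved that for some $c=c(n,\gamma)>0$,
$$c\inf_{U\in\mathcal M}[F-U]^2\le\delta(F)\le\inf_{U\in\mathcal M}[F-U]^2\qquad(F\in\dot H^\gamma). \tag{2.1}$$

Fix a smooth radial $\theta(\xi)\in[0,1]$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Then
$$[F]^2=\langle\theta(D)|D|^{2\gamma}F,F\rangle+O(\|F\|_{\gamma-1}^2). \tag{2.2}$$

Let $\phi_i$ be finitely many fixed smooth functions with $\sum\phi_i^2=1$ on the support of $f$. The double commutator $\phi_i^2A-2\phi_iA\phi_i+A\phi_i^2$ has order $2\gamma-2$. Hence
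$$\langle Af,f\rangle=\sum_i\langle A\phi_if,\phi_if\rangle+O(\|f\|_{\gamma-1}^2). \tag{2.3}$$
By (2.2), the same formula holds for the form $[F]^2$ when $\phi_i\in C_c^\infty(\mathbb R^n)$.

Fix $r_0>0$ with $4r_0$ less than the injectivity radius of $\Sigma$. We write $B(p,r)$ for geodesic balls and $B(r)$ for Euclidean balls centred at $0$.

The plan is to choose a centre of normal coordinates adapted to $f$. With this centre, the Euclidean deficit $\delta$ absorbs the errors caused by the variable coefficients.

**Lemma 1 (choice of centre).** There is $\eta=\eta(\Sigma,q)\in(0,1)$ with the following property. Let $\mu$ be an absolutely continuous probability measure supported in a ball of radius $\rho\le r_0$. Then there is a point $p$ with $\operatorname{supp}\mu\subset B(p,3\rho)$ and
$$\int d(p,\cdot)^2\,d\mu\le(1-\eta)\Big(\int d(p,\cdot)^q\,d\mu\Big)^{2/q}.$$

*Proof.* Work in the component of $\Sigma$ that carries $\mu$. The function $R(p)=\|d(p,\cdot)\|_{L^q(\mu)}$ has a minimum $R\in(0,\rho]$, attained at some $p_1$. By Chebyshev's inequality, $\mu(B(p_1,2R))\ge\frac12$.

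This ball is covered by $N=N(\Sigma)$ balls of radius $R/2$. One of them, $B(p,R/2)$, has mass at least $1/(2N)$. It meets the support of $\mu$, so $\operatorname{supp}\mu\subset B(p,3\rho)$.

Put $t=d(p,\cdot)/R(p)$. Then $\int t^qd\mu=1$, and $t\le\frac12$ on $B(p,R/2)$. The function $G(t)=\frac2qt^q+1-\frac2q-t^2$ is nonnegative, and it is strictly decreasing on $[0,1]$. Therefore
$$1-\int t^2d\mu=\int G(t)\,d\mu\ge\frac{G(1/2)}{2N}=:\eta.\qquad\square$$

**Lemma 2 (weighted energy).** Let $F\in C_c^\infty(B(r))$ satisfy $\|F\|_{L^q}=1$ and
$$\int|x|^2|F|^q\le(1-\eta)\,\big\||x|F\big\|_{L^q}^2 .$$
Then
$$X(F)\le\frac{4r^2}\eta\Big(\delta(F)+C_r\|F\|_{\gamma-1}^2\Big).$$

*Proof.* Choose $\phi_0,\dots,\phi_n\in C_c^\infty(\mathbb R^n)$ such that, on $B(r)$, $\phi_i=x_i/(2r)$ for $i\ge1$ and $\phi_0=(1-|x|^2/(4r^2))^{1/2}$. By (2.3),
$$[F]^2+C_r\|F\|_{\gamma-1}^2\ge[\phi_0F]^2+\frac{X(F)}{4r^2}.$$
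The inequalities of Sobolev and Hölder, followed by the hypothesis, give
$$[\phi_0F]^2\ge S\|\phi_0F\|_{L^q}^2\ge S\int\phi_0^2|F|^q\ge S-\frac{(1-\eta)S}{4r^2}\big\||x|F\big\|_{L^q}^2 .$$
By the triangle inequality in $L^{q/2}$ and Sobolev's inequality,
$$S\big\||x|F\big\|_{L^q}^2\le S\sum_i\|x_iF\|_{L^q}^2\le X(F).$$
Combining the three estimates gives $\delta(F)+C_r\|F\|_{\gamma-1}^2\ge\eta X(F)/(4r^2)$. $\square$

**Lemma 3 (symbols of mean zero).** Suppose that $|b(\xi)|\le|\xi|^\gamma(1+|\xi|^2)^{(\gamma-1)/2}$ and that $b$ has mean zero on every sphere centred at $0$. Then for $F\in C_c^\infty(\mathbb R^n)$,
$$\Big|\int b|\hat F|^2\Big|\le C\|F\|_{\gamma-1}\,\delta(F)^{1/2}.$$

*Proof.* Let $U\in\mathcal M$. Translating $F$ does not change $|\hat F|$, so we may assume that $U$ is radial. Let $G$ be the average of $F$ over rotations. Averaging is an orthogonal projection in both $\dot H^\gamma$ and $H^{\gamma-1}$. Hence $[F-G]\le[F-U]$ and $\|G\|_{\gamma-1}\le\|F\|_{\gamma-1}$. Since $\int b|\hat G|^2=0$,
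$$\Big|\int b|\hat F|^2\Big|\le\int|b|\,|\hat F-\hat G|\,(|\hat F|+|\hat G|)\le2[F-U]\,\|F\|_{\gamma-1}.$$
Take the infimum over $U$ and use (2.1). $\square$

Let $f$ be supported in $B(p,r_0)$. In normal coordinates at $p$, put $J=\sqrt{\det h}$ and $F=J^{1/q}f$. We call $F$ the *transplant* of $f$ at $p$. We have $|F|^qdx=|f|^qdV$, and for each $s$ the norms $\|F\|_s$ and $\|f\|_s$ are comparable uniformly in $p$.

**Lemma 4 (freezing coefficients).** There is $C_0$, independent of $p$, such that for $f\in C_c^\infty(B(p,r_0))$,
$$\Big|\langle Af,f\rangle-[F]^2-\int\theta\,b_p|\hat F|^2\Big|\le C_0\big(X(F)+\|F\|_{\gamma-1}^2\big).$$

*Proof.* Fix $\zeta\in C_c^\infty(B(2r_0))$ equal to $1$ on $B(r_0)$. Then $\langle Af,f\rangle=\langle A_pF,F\rangle_{L^2(dx)}$, where $A_p=\zeta J^{1-1/q}AJ^{-1/q}\zeta$.

We have $h_{ij}=\delta_{ij}+O(|x|^2)$ and $J=1+O(|x|^2)$. So the principal symbol of $A_p$ differs from $|\xi|^{2\gamma}$ by a term vanishing to second order at $x=0$, and the next term of the symbol equals $b_p$ at $x=0$. Taylor's formula in $x$ gives
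$$A_p=\theta(D)|D|^{2\gamma}+(\theta b_p)(D)+\sum_{i,j}x_ix_jE_{ij}+\sum_ix_iE_i+E,$$
where $E_{ij}$, $E_i$ and $E$ have orders $2\gamma$, $2\gamma-1$ and $2\gamma-2$. Their symbol seminorms are bounded uniformly in $p$, because normal charts depend smoothly on a point of the compact orthonormal frame bundle.

Now
$$\langle x_ix_jE_{ij}F,F\rangle=\langle E_{ij}x_jF,x_iF\rangle+\langle(x_jE_{ij}-E_{ij}x_j)F,x_iF\rangle ,$$
and the commutator has order $2\gamma-1$. Thus every error term is bounded by a constant times one of
$$\|x_iF\|_\gamma\|x_jF\|_\gamma,\qquad\|x_iF\|_\gamma\|F\|_{\gamma-1},\qquad\|F\|_{\gamma-1}^2.$$
Since $x_iF$ is supported in $B(r_0)$, we have $\|x_iF\|_\gamma\le C[x_iF]$. The lemma follows from (2.2). $\square$

**Proof of Theorem 3(a).** By density we may take $f$ smooth. Fix $r\le r_0$ with $4r^2C_0/\eta\le\frac14$.

First let $f$ be supported in a ball of radius $r/3$, and normalize $\|f\|_{L^q}=1$. Apply Lemma 1 to $\mu=|f|^qdV$, and let $F$ be the transplant of $f$ at the resulting point $p$. Since $|x|=d(p,\cdot)$, Lemma 2 applies and gives
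$$C_0X(F)\le\tfrac14\delta(F)+C\|F\|_{\gamma-1}^2 .$$
Lemma 3 applies to a fixed multiple of $\theta\cdot(b_p-\sigma_A(p)|\xi|^{2\gamma-1})$. Since $\sigma_A(p)\ge0$, it gives
$$\int\theta\,b_p|\hat F|^2\ge-\tfrac14\delta(F)-C\|F\|_{\gamma-1}^2 .$$
Lemma 4 now yields $\Phi(f)\ge\frac12\delta(F)-C\|f\|_{\gamma-1}^2$. This inequality is homogeneous, so the normalization can be dropped.

For general $f$, fix a finite smooth partition $\sum_k\chi_k^2=1$ with each $\chi_k$ supported in a ball of radius $r/3$. Let $F_k$ be the transplant of $\chi_kf$ chosen as above. The triangle inequality in $L^{q/2}$ gives $\|f\|_{L^q}^2\le\sum_k\|\chi_kf\|_{L^q}^2$. With (2.3) we obtain
$$\Phi(f)+C\|f\|_{\gamma-1}^2\ge\tfrac12\sum_k\delta(F_k)\ge0. \tag{2.4}$$
This proves (a). $\square$

**Lemma 5 (test functions).** Let $\chi\in C_c^\infty(B(r_0))$ be radial, nonnegative and equal to $1$ near $0$. For $0<\lambda\le1$ put $F_\lambda=\chi U_\lambda$ and
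$$I_s=1+\int_1^{1/\lambda}t^{2s-4\gamma+n-1}dt .$$
Then, uniformly in $\lambda$,
$$\|F_\lambda\|_s^2\asymp I_s,\qquad X(F_\lambda)\le CI_{\gamma-1},\qquad\delta(F_\lambda)\le C.$$
If $2s\ge4\gamma-n$, then as $\lambda\to0$ we have $I_s\to\infty$ and $I_{s'}=o(I_s)$ for every $s'<s$.

*Proof.* We have $\hat U_\lambda(\xi)=|\xi|^{-2\gamma}k(\lambda|\xi|)$, where $k(t)$ is a positive multiple of $t^\gamma K_\gamma(t)$ and $K_\gamma$ is the Macdonald function. The function $k$ is positive and continuous on $[0,\infty)$, and $k(t)+|tk'(t)|\le Ce^{-t/2}$.

The tail $W_\lambda=(1-\chi)U_\lambda$ satisfies $|\partial^\alpha W_\lambda|\le C_\alpha(1+|x|)^{2\gamma-n-|\alpha|}$. So $\hat W_\lambda$ and $\nabla\hat W_\lambda$ decrease rapidly on $|\xi|\ge1$, uniformly in $\lambda$.

The functions $F_\lambda\ge0$ have a fixed compact support, and $\int F_\lambda\asymp1$. So $\hat F_\lambda$ and $\nabla\hat F_\lambda$ are bounded, and $\|F_\lambda\|_s\ge c_s'>0$. The first two estimates now follow from $\hat F_\lambda=\hat U_\lambda-\hat W_\lambda$ by integrating in polar coordinates.

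On $|\xi|\le1$ we have $\hat W_\lambda=O(|\xi|^{-2\gamma})$. Since $2\gamma<n$, this gives $[W_\lambda]\le C$, and (2.1) gives $\delta(F_\lambda)\le C$. The last assertion is elementary. $\square$

**Proof of Theorem 3(b).** Let $f_\lambda$ have transplant $F_\lambda$ at $p$. Since $F_\lambda$ is radial, Lemmas 4 and 5 give
$$\Phi(f_\lambda)=\sigma_A(p)\|F_\lambda\|_{\gamma-1/2}^2+O(I_{\gamma-1}).$$
Also $\|f_\lambda\|_{L^q}^2\asymp\lambda^{2\gamma-n}\asymp I_\gamma$, and $I_{\gamma-1/2}=o(I_\gamma)$. So $S$ cannot be increased. If $n\ge2\gamma+1$, then $I_{\gamma-1}=o(I_{\gamma-1/2})$, and (1.6) forces $\sigma_A(p)\ge0$. $\square$

**Proof of Theorem 3(c).** By hypothesis $\Phi\ge0$. Take smooth $f_i$ with $\|f_i\|_{\gamma-1/2}=1$ and $\Phi(f_i)\to0$. Let $\varepsilon=\min\sigma_A>0$. Part (a), applied to $A-\varepsilon(1-\Delta_\Sigma)^{\gamma-1/2}$, gives
$$\varepsilon\le\Phi(f_i)+C\|f_i\|_{\gamma-1}^2 .$$
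By Rellich's theorem, a subsequence converges weakly in $H^{\gamma-1/2}$ to some $f\ne0$.

Put $g_i=S\|f_i\|_{L^q}^{2-q}|f_i|^{q-2}f_i$. For smooth $\varphi$ and real $t$, the convexity of $\|\cdot\|_{L^q}^2$ gives
$$0\le\Phi(f_i+t\varphi)\le\Phi(f_i)+2t\langle Af_i-g_i,\varphi\rangle+t^2\langle A\varphi,\varphi\rangle .$$
Hence $\langle Af_i-g_i,\varphi\rangle\to0$. That is, $g_i\to Af$ as distributions. Passing to a subsequence, let $\|f_i\|_{L^q}\to\ell\in(0,\infty]$.

*Suppose $\ell<\infty$.* By Gårding's inequality, $f_i$ is bounded in $H^\gamma$. So $f\in H^\gamma$, $f_i\to f$ in $L^{q-1}$, and $\|f\|_{L^q}\le\ell$. Therefore $Af=S\ell^{2-q}|f|^{q-2}f$. Pairing with $f$ gives $\Phi(f)\le0$, so a multiple of $f$ attains the infimum.

*Suppose $\ell=\infty$.* We show that
$$\int|f_i|^{q-1}=o\big(\|f_i\|_{L^q}^{q-2}\big). \tag{2.5}$$
This gives $g_i\to0$ in $L^1$, hence $Af=0$. Then $f$ is smooth by ellipticity, and $\Phi(f)=-S\|f\|_{L^q}^2<0$, a contradiction.

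Fix $k$, and let $G_i$ be the transplant of $\chi_kf_i$ used in (2.4). It suffices to prove (2.5) with $\int|G_i|^{q-1}$ on the left, along a subsequence. This is clear if $\|G_i\|_{L^q}$ is bounded, so assume that $\|G_i\|_{L^q}\to\infty$.

By (2.4) and (2.1),
$$G_i=a_iU_{\lambda_i}(\cdot-z_i)+w_i,\qquad[w_i]\le C .$$
The $L^q$ norm of the first term tends to infinity, while its $L^q$ norm outside $B(r)$ stays bounded. This forces $\lambda_i\to0$. Next,
$$|a_i|\,\|F_{\lambda_i}\|_{\gamma-1/2}=\|\chi(\cdot-z_i)(G_i-w_i)\|_{\gamma-1/2}\le C,$$
so $a_i\to0$ by Lemma 5. By scaling, $\int U_\lambda^{q-1}$ and $\|U_\lambda\|_{L^q}^{q-2}$ are both constant multiples of $\lambda^{-2\gamma}$. Therefore
$$\int|G_i|^{q-1}\le C+C|a_i|\,\|G_i\|_{L^q}^{q-2}.$$
Since $\|G_i\|_{L^q}\le\|f_i\|_{L^q}$, this proves (2.5). $\square$

## 3. The Dirichlet-to-Neumann operator

From now on $\Sigma=\partial M$ and $\gamma=m+\frac12$.

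### 3.1 Reduction to the boundary

The operator $R_j$ equals $\pm\partial_\nu^j$ plus terms of order at most $j$ with fewer normal derivatives. So $(R_0,\dots,R_m)$ maps $H^{m+1}(M)$ onto $\bigoplus_jH^{\gamma_j}(\Sigma)$, with kernel $H_0^{m+1}(M)$. The same holds for $(B_0,\dots,B_m)$.

The form $\int|\nabla^{m+1}w|^2$ is coercive on $H_0^{m+1}(M)$, by Poincaré's inequality and the elliptic estimates for the Dirichlet Laplacian. Hence each $f\in H^\gamma(\Sigma)$ has a unique admissible extension $u=\mathcal Pf$ with $\Delta^{m+1}u=0$. For every admissible $v$ with trace $f$,
$$\int_M|\nabla^{m+1}v|^2=\int_M|\nabla^{m+1}u|^2+\int_M|\nabla^{m+1}(v-u)|^2. \tag{3.1}$$

Let $f$ be smooth, and write $u_j=(-\Delta)^ju$ and $v_j=(-\Delta)^jv$. For any smooth $v$, repeated use of Green's formula gives
$$\int_M\langle\nabla^{m+1}u,\nabla^{m+1}v\rangle=\sum_{0\le2j\le m}\int_\Sigma v_j\,\partial_\nu u_{m-j}-\sum_{0\le2j<m}\int_\Sigma u_{m-j}\,\partial_\nu v_j . \tag{3.2}$$
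When $v=\mathcal Pf'$, the right side is $\langle\Lambda f,f'\rangle$, where
$$\Lambda f=\sum_{0\le2j\le m}L_j(\partial_\nu u_{m-j})+\sum_{0\le2j<m}\alpha_jL_j(Hu_{m-j}). \tag{3.3}$$
Thus $\Lambda$ is symmetric. By (3.1) and density, $\langle\Lambda f,f\rangle$ is the minimum of $\int|\nabla^{m+1}v|^2$ over admissible extensions of $f\in H^\gamma(\Sigma)$.

### 3.2 The ball

The following computation is Yang's [Y, §4]. We include it because the exact coefficients are needed.

**Lemma 6.** On the unit ball, with $\kappa=1$, we have $\Lambda+T=c_mP$, where
$$P=\mathsf D\prod_{s=1}^m(\mathsf D^2-s^2),\qquad\mathsf D=\big(-\Delta_\Sigma+\tfrac{(n-1)^2}4\big)^{1/2}.$$

*Proof.* Let $Y$ be a spherical harmonic of degree $l$. Then $\mathsf DY=bY$ with $b=l+\frac{n-1}2$. Put $\varphi_s(z)={}_2F_1(b-s,-s;b+1;z)$. The Chu–Vandermonde formula gives $\varphi_s(1)=(s+1)_s/(b+1)_s$. For $s\ge1$, the same formula and the power series give
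$$\varphi_s'(1)=-\tfrac12(b-s)\varphi_s(1),\qquad z\varphi_s''+(b+1)\varphi_s'=-s(b-s)\varphi_{s-1}.$$
With $z=r^2$ we have $\Delta(\varphi(z)r^lY)=4(z\varphi''+(b+1)\varphi')r^lY$. So the functions $V_s=\varphi_s(r^2)r^lY/\varphi_s(1)$ have trace $Y$, and for $s\ge1$ they satisfy
$$-\Delta V_s=\tfrac{2s}{2s-1}(b^2-s^2)V_{s-1},\qquad\partial_\nu V_s=\big(s-\tfrac{n-1}2\big)Y.$$
Moreover $\Delta V_0=0$ and $\partial_\nu V_0=(b-\frac{n-1}2)Y$.

For $u=V_m$ it follows that, on the sphere,
$$u_j=L_jY,\qquad\partial_\nu u_j=-\alpha_jL_jY\quad(j<m),\qquad\partial_\nu u_m=(b-\alpha_m)L_mY .$$
Hence $V_m=\mathcal PY$. Insert these values in (3.3) and use $\alpha_{m-j}-\alpha_j=m-2j$. The result is $\Lambda Y=bL_mY-TY=c_mPY-TY$. $\square$

Beckner's inequality [B] states that $S_\gamma\|f\|_{L^q}^2\le\langle Pf,f\rangle$. Equality holds exactly for $f=a(1-z\cdot x)^{\gamma-n/2}$ with $a\in\mathbb R$ and $|z|<1$. With (3.1) and Lemma 6 this gives (1.1), with equality exactly for $v=\mathcal Pf$ and $f$ of this form.

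### 3.3 The symbol on a general manifold

We use the standard parametrix for an elliptic boundary problem ([BM], [Se], [G, Chs. 10–11]). Let $(x,y)$ be boundary normal coordinates, with $y$ the distance to $\Sigma$. Modulo a smoothing operator, the solution operator is locally
$$\mathcal Pf=(2\pi)^{-n/2}\int e^{ix\cdot\xi}k(x,y,\xi)\hat f(\xi)\,d\xi,\qquad k\sim k_0+k_1+\cdots .$$
Here $k_l(x,y/t,t\xi)=t^{-l}k_l(x,y,\xi)$, and $k_l$ decays exponentially in $y$. The $k_l$ are determined by substituting in the equation and the boundary conditions, expanding the coefficients at $y=0$, and collecting terms of equal homogeneity. Boundary values of derivatives of $\mathcal Pf$ are classical pseudodifferential operators applied to $f$, with symbols read off from $k$.

**Proposition 7.** The operator $\Lambda$ is classical of order $2m+1$. Its principal symbol is $c_m|\xi|^{2m+1}$, and the mean of its subprincipal symbol over $|\xi|=1$ is $-\tau H$.

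*Proof.* The first assertion follows from (3.3) and the facts just recalled.

Take $x$ to be normal coordinates on $\Sigma$ at $p$. Then
$$g=dy^2+\big(\delta_{ab}-2y\,II_{ab}(p)+O(|x|^2+y^2)\big)dx^adx^b .$$
Hence
$$\Delta=\Delta_0+\Delta_1+O(|x|^2+y^2)\,\partial^2+O(|x|+y)\,\partial,$$
where $\Delta_0$ is the flat Laplacian and
$$\Delta_1=2y\,II_{ab}(p)\,\partial_a\partial_b-nH(p)\,\partial_y .$$

Give derivatives weight $1$ and coordinates weight $-1$. Then $\Delta_0$ has weight $2$, $\Delta_1$ has weight $1$, and the rest of $\Delta$ has weight at most $0$. Likewise $R_j=R_j^0+R_j^1$ modulo terms of weight at most $j-2$. Here $R_j^0$ is the half-space operator, and $R_j^1$ has weight $j-1$ and is linear in $II(p)$. The operators $L_j$ have no term of weight $2j-1$. The constant $\kappa$ and the derivatives of $H$ occur only at least two weights below the top.

The leading term is $k_0=\psi(y|\xi|_{h(x)})$, where $e^{ix\cdot\xi}\psi(y|\xi|)$ is the decaying admissible solution on the half-space. In particular $\partial_xk_0=0$ at $x=0$. Put $w_l=e^{ix\cdot\xi}k_l(0,y,\xi)$. The equations for $k_1$ at $x=0$ are then
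$$\Delta_0^{m+1}w_1=-\sum_{i=0}^m\Delta_0^i\Delta_1\Delta_0^{m-i}w_0,\qquad R_j^0w_1=-R_j^1w_0\quad(0\le j\le m).$$
This is an ordinary differential equation in $y$ with a unique decaying solution. So $k_1(0,y,\xi)$ is linear in $II(p)$, with coefficients that do not depend on $M$.

By (3.3), the principal symbol of $\Lambda$ at $p$ is therefore independent of $M$. Its subprincipal symbol at $p$ is a linear function of $II(p)$, with coefficients depending only on $n$, $m$ and $\xi$. The construction commutes with orthogonal changes of $x$. So the spherical mean of the subprincipal symbol is an $O(n)$-invariant linear functional of $II(p)$, and hence equals $\omega H(p)$ for a constant $\omega=\omega(n,m)$.

It remains to evaluate on the ball, where $\Lambda=c_mP-T$ by Lemma 6. The operator $P-\mathsf D^{2m+1}$ has order at most $2m-1$, and $\mathsf D^{2m+1}$ has zero subprincipal symbol. So the principal symbol is $c_m|\xi|^{2m+1}$ and $\omega=-\tau$. $\square$

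## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1(a) and (b).** By §3.1, inequality (1.2) with boundary term $\int fQf$ is equivalent to (1.6) for
$$A=c_m^{-1}\big(\Lambda+\tfrac12(Q+Q^*)\big).$$
Let $\overline Q(p)$ be the spherical mean of the order-$2m$ symbol of $Q$. Proposition 7 gives
$$\sigma_A=c_m^{-1}(\overline Q-\tau H).$$
Since $n$ is an integer, $n>2m+1$ means $n\ge2\gamma+1$. So (b) follows from Theorem 3(a) and (b). For $Q=HT$ we have $\overline Q=\tau H$, which proves (a). The ball was treated in §3.2. $\square$

**Proof of Theorem 1(c).** Take $M=\mathbb S^n\times[0,1]$ and $\kappa=0$, so that $H=0$. For $f$ on $\mathbb S^n\times\{0\}$ put
$$v=\zeta(y)\,\psi\big(y\sqrt{-\Delta_\Sigma}\big)f,$$
where $\zeta=1$ near $0$ and $\zeta=0$ near $1$. Then $v$ is admissible.

On an eigenspace of $-\Delta_\Sigma$ with eigenvalue $\mu>0$, the function $\psi(y\sqrt\mu)$ solves the half-space problem with $|\xi|^2=\mu$. Its energy on the half-line is $c_m\mu^\gamma$, and the cutoff changes this by a rapidly decreasing function of $\mu$. Hence, for every $s$,
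$$\int_M|\nabla^{m+1}v|^2\le c_m\langle(-\Delta_\Sigma)^\gamma f,f\rangle+C_s\|f\|_s^2 .$$
Since $\frac{n-1}2>m$, the corresponding eigenvalue of $P$ is at least $\mu^\gamma+c(1+\mu)^{\gamma-1}$ for all $\mu\ge0$, with some $c>0$.

Suppose that (1.2) held with $\|f\|_s$ for some $s<\gamma-1$. Then every extremal of Beckner's inequality would satisfy $\|f\|_{\gamma-1}\le C\|f\|_s$. In stereographic coordinates, take the extremals $(1+|x|^2)^{(n-2\gamma)/2}U_\lambda$. Each is a fixed smooth positive multiple of $F_\lambda$ plus a function bounded in $C^\infty(\mathbb S^n)$. So we would have $I_{\gamma-1}\le CI_s$. This contradicts Lemma 5, because $n\ge2\gamma+2$. $\square$

**Proof of Theorem 1(d).** Part (a) gives $\beta_*<\infty$. Part (b), with $Q$ a multiple of $(1-\Delta_\Sigma)^m$, gives $\beta_*\ge\tau\max H$. Put
$$A=c_m^{-1}\big(\Lambda+\beta_*(1-\Delta_\Sigma)^m\big).$$
By the definition of $\beta_*$, we have $\inf\{\Phi(f):\|f\|_m=1\}=0$. If $\beta_*>\tau\max H$, then $\sigma_A=c_m^{-1}(\beta_*-\tau H)>0$. Theorem 3(c) gives a minimizer $f$, and $v=\mathcal Pf$ attains equality. $\square$

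**Proof of Theorem 2.** Put $f_j=B_jv$. The boundary terms in $\mathcal E$ depend only on $f_0,\dots,f_m$. As in (3.1), we therefore have $\mathcal E(v)\ge\mathcal E(u)$, where $u$ solves $\Delta^{m+1}u=0$ with $B_ju=f_j$ for all $j$.

By (3.2) and the parametrix for this Dirichlet problem,
$$\mathcal E(u)=\sum_{i,j}\langle\Lambda_{ij}f_j,f_i\rangle ,$$
where $\Lambda_{ij}=\Lambda_{ji}^*$ is classical of order $\gamma_i+\gamma_j$. The principal symbols are those of the half-space problem. By (1.3), it follows that
$$\Lambda_{ij}-\delta_{ij}d_j(1-\Delta_\Sigma)^{\gamma_j}\quad\text{has order at most }\gamma_i+\gamma_j-1. \tag{4.1}$$
Consequently
$$\mathcal E(u)=\sum_jd_j\|f_j\|_{\gamma_j}^2+O\Big(\sum_j\|f_j\|_{\gamma_j-1/2}^2\Big).$$
Theorem 3(a), applied to each $(1-\Delta_\Sigma)^{\gamma_j}$, gives (1.5). Taking $v=u$ with only one $f_j$ nonzero, Theorem 3(b) shows that no constant on the left of (1.4) or (1.5) can be increased.

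For (1.4), note that $\langle\Lambda_{00}f,f\rangle=\langle\Lambda f,f\rangle+\int HfTf$. So Theorem 1(a) gives
$$\langle\Lambda_{00}f_0,f_0\rangle\ge K\|f_0\|_{L^q}^2-C\|f_0\|_{\gamma_0-1}^2 .$$
For $j\ge1$ and $i<j$, (4.1) gives
$$\langle\Lambda_{jj}f_j,f_j\rangle\ge\tfrac12d_j\|f_j\|_{\gamma_j}^2-C\|f_j\|_{\gamma_j-1}^2,\qquad|\langle\Lambda_{ij}f_j,f_i\rangle|\le C\|f_i\|_{\gamma_i-1}\|f_j\|_{\gamma_j}.$$
By Young's inequality, the off-diagonal terms are bounded by $\frac12\sum_{j\ge1}d_j\|f_j\|_{\gamma_j}^2+C\sum_i\|f_i\|_{\gamma_i-1}^2$. This proves (1.4). $\square$

## References

- [AC] A. Ache, S.-Y. A. Chang, *Sobolev trace inequalities of order four*, Duke Math. J. 166 (2017).
- [B] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993).
- [BM] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971).
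- [Ca] L. Carletti, *Attaining the optimal constant for higher-order Sobolev inequalities on manifolds via asymptotic analysis*, arXiv:2408.09234.
- [C1] J. S. Case, *Boundary operators associated to the Paneitz operator*, arXiv:1509.08342.
- [C2] J. S. Case, *Sharp weighted Sobolev trace inequalities and fractional powers of the Laplacian*, J. Funct. Anal. 279 (2020); arXiv:1901.09843.
- [CL] J. S. Case, W. Luo, *Boundary operators associated with the sixth-order GJMS operator*, Int. Math. Res. Not. (2021).
- [CFW] S. Chen, R. L. Frank, T. Weth, *Remainder terms in the fractional Sobolev inequality*, Indiana Univ. Math. J. 62 (2013).
- [DD] Z. Djadli, O. Druet, *Extremal functions for optimal Sobolev inequalities on compact manifolds*, Calc. Var. 12 (2001).
- [DG] J. J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975).
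- [E] J. F. Escobar, *Sharp constant in a Sobolev trace inequality*, Indiana Univ. Math. J. 37 (1988).
- [FLY] J. Flynn, G. Lu, Q. Yang, *Conformally covariant boundary operators and sharp higher order Sobolev trace inequalities on Poincaré–Einstein manifolds*, arXiv:2311.10070.
- [FJWX] R. L. Frank, T. Jin, H.-Y. Wang, J. Xiong, *Sharp Sobolev inequalities under first moment constraints*, arXiv:2610.20001.
- [FL] R. L. Frank, E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy–Littlewood–Sobolev inequality*, in Spectral Theory, Function Spaces and Inequalities, Birkhäuser, 2012.
- [GYZ] R. Gong, Q. Yang, S. Zhang, *A simple proof of reverse Sobolev inequalities on the sphere and Sobolev trace inequalities on the unit ball*, arXiv:2503.20350.
- [G] G. Grubb, *Distributions and Operators*, Springer, 2009.
- [H] E. Hebey, *Sharp Sobolev inequalities of second order*, J. Geom. Anal. 13 (2003).
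- [HV] E. Hebey, M. Vaugon, *Meilleures constantes dans le théorème d'inclusion de Sobolev*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996).
- [JX] T. Jin, J. Xiong, *A sharp Sobolev trace inequality involving the mean curvature on Riemannian manifolds*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1309.4857.
- [LZ] Y. Y. Li, M. Zhu, *Sharp Sobolev trace inequalities on Riemannian manifolds with boundaries*, Comm. Pure Appl. Math. 50 (1997).
- [L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).
- [NNP] Q. A. Ngô, V. H. Nguyen, Q. H. Phan, *Higher order Sobolev trace inequalities on balls revisited*, arXiv:1810.09430.
- [Se] R. Seeley, *The resolvent of an elliptic boundary problem*, Amer. J. Math. 91 (1969).
- [TYY] H. Tan, Z. Yan, Z. Yang, *Sharp fractional Sobolev embeddings on closed manifolds*, arXiv:2512.18770.
- [Y] Q. Yang, *Sharp Sobolev trace inequalities for higher order derivatives*, arXiv:1901.03945.
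- [Z] S. Zeitler, *A sharp higher order Sobolev inequality on Riemannian manifolds*, arXiv:2409.08920.
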